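\documentclass[a4paper, oneside, reqno, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsfonts}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}

\title{Fair centers in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a population of $n$ points and an integer $k$, the \textit{neighborhood radius} of a point is the radius of the smallest ball around it containing at least $n/k$ members of the population.
One can always choose $k$ members as centers so that each point has a center within twice its neighborhood radius.
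We prove that the factor $2$ is optimal already in the Euclidean plane, which solves the Euclidean case of an extremal problem of Jung, Kannan, and Lutz.
If the centers may be placed anywhere, we show that the optimal factor is $2-\Theta(k^{-2})$, uniformly over all dimensions $d\geq 2$.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Gonzalez~\cite{Gonzalez} and of Hochbaum and Shmoys~\cite{HS} says that the $k$-center problem can be approximated within the factor $2$ in every metric space. One way to prove it is a packing argument: select pairwise disjoint balls greedily, and note that after doubling they cover all the points. For general metrics, the factor $2$ cannot be improved unless $\mathrm P=\mathrm{NP}$. In Euclidean space, the triangle inequality is tight only for collinear points, and the standard lower bounds become weaker. For example, the reduction of Feder and Greene~\cite{FG} gives the factor $1.822\ldots$ in the plane.

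Jung, Kannan, and Lutz~\cite{JKL} introduced a version of this problem in which the admissible distance to a center depends on the local density of the points. It is now known as \textit{individually fair clustering}; see~\cite{MV, NC, Ebbens} for some of the subsequent work. A \textit{population} is a multiset $P$ of $n$ points in a metric space. Given an integer $1\leq k\leq n$, the \textit{neighborhood radius} $r(x)$ of a point $x\in P$ is the least $r$ such that the closed ball of radius $r$ centered at $x$ contains at least $n/k$ points of $P$. A set $C$ of centers is called \textit{$\alpha$-fair} if
\[
    \dist(x,C)\leq \alpha\, r(x) \text{\quad for all $x\in P$.}
\]
We write $\alpha(P,k)$ for the least $\alpha$ such that there is an $\alpha$-fair set $C\subseteq P$ with $|C|\leq k$.

The packing argument gives $\alpha(P,k)\leq 2$ in every metric space~\cite{JKL}. The same fact was found earlier by Chan, Dinitz, and Gupta~\cite{CDG}, who call such sets \textit{density nets} and use them to construct spanners. In a particular space the constant may be smaller: on the real line it equals $1$. This led to the following extremal question.

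\begin{problem}[C. Jung, S. Kannan, and N. Lutz~\cite{JKL}]
\label{problem}
For a given metric space, find the supremum of $\alpha(P,k)$ over all populations $P$ and all $k$.
\end{problem}

The authors of~\cite{JKL} considered three distant copies of the $4$-cycle with $k=4$. In the graph metric, this example shows that the answer can be $2$. Realized as three unit squares, it yields only the bound $\sqrt 2$. So for $\mathbb R^d$ with $d\geq 2$, the answer lies between $\sqrt 2$ and $2$, and to our knowledge neither bound has been improved. We close this gap.

\begin{theorem}
\label{theorem: main}
For every $k\geq 8$, there is a population $P$ in the Euclidean plane with $\alpha(P,k)=2$. Hence the answer to Problem~\ref{problem} for $\mathbb R^d$ is $2$ whenever $d\geq 2$.
\end{theorem}

The paper~\cite{JKL} also mentions, without studying it, the Steiner version of the problem, where the centers are arbitrary points of the space. Denote by $\sigma_d(k)$ the least $\alpha$ such that every population of at least $k$ points in $\mathbb R^d$ admits an $\alpha$-fair set $C\subset \mathbb R^d$ with $|C|\leq k$. Here the factor $2$ can be beaten for each $k$, and we find the order of the gain.

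\begin{theorem}
\label{theorem: steiner}
For all $d\geq 2$ and $k\geq 8$, we have
\[
    2-\frac{47}{k^2}\leq \sigma_d(k)\leq 2-\frac{1}{48k^2}.
\]
The upper bound holds for all $d\geq 1$ and $k\geq 1$.
\end{theorem}

In particular, no constant below $2$ works for all $k$, even with Steiner centers in the plane. We do not determine the best constants in Theorem~\ref{theorem: steiner}, nor the least $k$ for which the conclusion of Theorem~\ref{theorem: main} holds.

Finally, computing $\alpha(P,k)$ is NP-hard for graph metrics~\cite{JKL}, while the algorithm of Plesn\'{\i}k~\cite{Plesnik} for the weighted $k$-center problem approximates it within the factor $2$. We show that this factor is optimal in the plane as well.

\begin{theorem}
\label{theorem: hardness}
For every $\varepsilon>0$, it is NP-hard to approximate $\alpha(P,k)$ within the factor $2-\varepsilon$ for populations $P$ in the Euclidean plane with rational coordinates.
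\end{theorem}

All our lower bounds use populations with points of two kinds. Heavy points carry almost all the mass and are easy to serve, whereas light points have small neighborhood radii. This turns fairness into a vertex cover condition, which odd cycles violate. To prove Theorem~\ref{theorem: hardness}, we combine this construction with the technique of subdivided planar drawings from~\cite{FG, CCJ}. The upper bound in Theorem~\ref{theorem: steiner} refines the greedy procedure of~\cite{CDG, JKL} by an optimization argument. Instead of a smallest ball, we take a ball minimizing a suitable quadratic function, and then we shift its center.

In Section~\ref{section: auxiliary}, we introduce the populations induced by marked graphs and recall the facts on planar graphs that we need. The three theorems are proved in Section~\ref{section: proofs}. (The optimization argument, Lemma~\ref{main lemma}, is postponed to Subsection~\ref{subsection: main lemma}.)

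\section{Auxiliary notation and facts}
\label{section: auxiliary}

\subsection{Marked graphs and their populations}

We write $B(x,r)$ for the closed Euclidean ball with center $x$ and radius $r$, and $\tau(G)$ for the minimum size of a vertex cover of a graph~$G$.

Let $G$ be a finite graph without isolated vertices whose vertices are distinct points in the plane. We call these points \textit{nodes}. Suppose that each edge of $G$ is assigned a point in the plane, its \textit{marker}. We say that $G$ is a \textit{marked graph} if the following conditions hold.
\begin{enumerate}
    \item[(M1)] The marker of an edge is at distance $1$ from both endpoints of this edge and at distance at least $2$ from every other node.
    \item[(M2)] The markers of distinct edges are at distance greater than $1$.
    \item[(M3)] For every marker $x$, the edges whose markers are at distance less than $2$ from $x$ have a common endpoint.
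\end{enumerate}
For a positive integer $M$, denote by $P(G,M)$ the population consisting of $M$ copies of each node and one copy of each marker.

\begin{proposition}
\label{proposition: key tool}
Let $G$ be a marked graph, let $P=P(G,M)$ consist of $n$ points, and let $k$ satisfy
\begin{equation}
\label{equation: quota}
    1<n/k\leq 2M+1.
\end{equation}
Then $r(x)=1$ for every marker $x$. If moreover $\tau(G)>k$, then $\alpha(P,k)\geq 2$.
\end{proposition}
\begin{proof}
Let $x$ be a marker. By (M1) and (M2), a ball of radius less than $1$ centered at $x$ contains only one point of $P$, and the ball $B(x,1)$ contains exactly $2M+1$ points of~$P$. Hence $r(x)=1$ by~\eqref{equation: quota}.

Suppose that $C\subseteq P$ is $\alpha$-fair for some $\alpha<2$. For each $c\in C$, consider the edges whose markers are at distance less than $2$ from $c$. They have a common endpoint $v_c$. This follows from (M1) if $c$ is a node, and from (M3) if $c$ is a marker. Every marker is within distance $\alpha<2$ of some point of $C$, and thus the nodes $v_c$ form a vertex cover of~$G$. Therefore, $|C|\geq \tau(G)$, which proves the second claim.
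\end{proof}

\subsection{Auxiliary facts on graphs}

The facts of this subsection are used only in the proof of Theorem~\ref{theorem: hardness}.

\begin{theorem}[\cite{GJ}]
\label{theorem: vertex cover}
Given a planar graph $H$ of maximum degree at most $3$ and an integer~$t$, it is NP-complete to decide whether $\tau(H)\leq t$.
\end{theorem}

\begin{theorem}[\cite{Valiant, TT}]
\label{theorem: drawing}
Given a planar graph of maximum degree at most $4$, one can construct in polynomial time a crossing-free drawing of it in an integer grid of polynomial size such that the vertices are grid points and the edges are paths along grid lines.
\end{theorem}

We also need the following well-known property of subdivisions.

\begin{observation}
\label{observation: subdivision}
Replacing an edge of a graph by a path with $2\ell+1$ edges and $2\ell$ new vertices increases $\tau$ by exactly $\ell$.
\end{observation}
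\begin{proof}
By induction, it suffices to replace an edge $uv$ by a path $uabv$. A vertex cover of the old graph contains $u$ or $v$, and adding $b$ or $a$, respectively, gives a cover of the new graph. Conversely, a cover of the new graph contains $a$ or $b$. If it contains both, we replace them by $u$. If it contains only one of them, then it also contains $u$ or $v$, and we delete the new vertex. In either case we get a smaller cover of the old graph.
\end{proof}

\section{Fair centers}
\label{section: proofs}

\subsection{Proof of Theorem~\ref{theorem: main}}
\label{subsection: polygons}

Let $m$ be the largest odd integer with $3m\leq 2k-1$. Since $k\geq 8$, we have $m\geq 5$. Put
\[
    m_1\coloneqq m,\quad m_2\coloneqq m,\quad m_3\coloneqq 2k-1-2m.
\]
These three numbers are odd, each is at least $m$, and their sum is $2k-1$.

For $i\in\{1,2,3\}$, let $Q_i$ be a regular $m_i$-gon with side length $2$, and place these polygons at pairwise distances greater than $4$. We define a graph $G$ as follows. Its nodes are the midpoints of the sides of the polygons. Two nodes are adjacent if the corresponding sides share a corner, and this corner is the marker of the edge. Thus $G$ is a disjoint union of cycles of lengths $m_1$, $m_2$, and $m_3$.

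The shortest diagonal of $Q_i$ has length $4\cos(\pi/m_i)$. So any two distinct corners $x,y$ that are not joined by a side satisfy
\begin{equation}
\label{equation: diagonal}
    \|x-y\|\geq 4\cos(\pi/m)\geq 4\cos(\pi/5)>3.
\end{equation}

Let us check that $G$ is a marked graph. Distinct markers are at distance at least $2$, which gives (M2) and (M3). A corner $x$ is at distance $1$ from the midpoints of the two sides containing it. Let $uv$ be any other side. Since no polygon is a triangle, at least one of $u$ and $v$ is not joined to $x$ by a side. By the parallelogram law and~\eqref{equation: diagonal},
\[
    \Big\|x-\frac{u+v}{2}\Big\|^2=\frac{\|x-u\|^2+\|x-v\|^2}{2}-1>\frac{4+9}{2}-1>4.
\]
Hence (M1) holds as well.

Now put $M\coloneqq k-1$ and $P\coloneqq P(G,M)$. The graph $G$ has $2k-1$ nodes and $2k-1$ edges, so $n=(2k-1)k$ and
\[
    n/k=2k-1=2M+1.
\]
Thus~\eqref{equation: quota} is satisfied. On the other hand, the three cycles are odd, and so
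\begin{equation}
\label{equation: odd cycles}
    \tau(G)=\sum_{i=1}^{3}\frac{m_i+1}{2}=k+1.
\end{equation}
Proposition~\ref{proposition: key tool} yields $\alpha(P,k)\geq 2$. The opposite inequality holds for every population~\cite{CDG, JKL}. Since the plane embeds isometrically in $\mathbb R^d$ for $d\geq 2$, the theorem follows. \hfill $\square$

\begin{remark}
For $k=8$, the population consists of $120$ points on three regular pentagons. Repeated points are allowed in~\cite{JKL}, but they do not affect the supremum in Problem~\ref{problem}. Indeed, moving each point by at most $\eta$ changes every distance, and hence every neighborhood radius, by at most $2\eta$. So there are populations of distinct points with $\alpha(P,k)\geq (2-2\eta)/(1+2\eta)$ for arbitrarily small $\eta>0$.
\end{remark}

\subsection{Proof of Theorem~\ref{theorem: steiner}}

For the lower bound, we use the population $P$ from Subsection~\ref{subsection: polygons}, placed in a plane in $\mathbb R^d$. Suppose that $C\subset\mathbb R^d$ is $\alpha$-fair for some $\alpha<2\cos(\pi/m)$. Each corner has neighborhood radius $1$, so the balls $B(c,\alpha)$ with $c\in C$ cover all corners. By~\eqref{equation: diagonal}, any two corners in the same ball are joined by a side. Hence each ball contains at most two corners, and they belong to the same polygon. The polygon $Q_i$ therefore requires at least $(m_i+1)/2$ balls, and $|C|\geq k+1$ as in~\eqref{equation: odd cycles}.

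By the maximality of $m$, the odd number $3(m+2)$ is at least $2k+1$. Using $k\geq 8$, we get $m\geq (2k-5)/3\geq 11k/24$. Consequently,
\[
    \sigma_d(k)\geq 2\cos\frac{\pi}{m}\geq 2-\frac{\pi^2}{m^2}\geq 2-\frac{576\pi^2}{121k^2}\geq 2-\frac{47}{k^2}.
\]

The upper bound relies on the following lemma, which we prove in Subsection~\ref{subsection: main lemma}. Put
\[
    \lambda\coloneqq 2-\frac{1}{48k^2}.
\]

\begin{lemma}
\label{main lemma}
Let $Z\subset \mathbb R^d$ be a non-empty finite set, and let $r_y\geq 0$ for $y\in Z$. Suppose that no $k+1$ of the balls $B(y,r_y)$ are pairwise disjoint. Then there are points $x\in Z$ and $z\in\mathbb R^d$ such that
\[
    \|z-y\|\leq \lambda r_y \text{\quad for all $y\in Z$ with } B(x,r_x)\cap B(y,r_y)\neq\emptyset.
\]
\end{lemma}

Let $P$ be an arbitrary population of $n$ points in $\mathbb R^d$, and put $r_y\coloneqq r(y)$. Each ball $B(y,r_y)$ contains at least $n/k$ points of $P$, so no $k+1$ of these balls are pairwise disjoint.

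Start with $C=\emptyset$, and let $Z$ be the set of all points occurring in $P$. While $Z$ is non-empty, apply Lemma~\ref{main lemma}, add $z$ to $C$, and delete from $Z$ every $y$ whose ball meets $B(x,r_x)$, including $x$ itself. Each deleted point $y$ is within distance $\lambda r(y)$ of the new center, so the final set $C$ is $\lambda$-fair. The balls $B(x,r_x)$ chosen at different steps are pairwise disjoint. Hence there are at most $k$ steps, and $\sigma_d(k)\leq\lambda$. \hfill $\square$

\subsection{Proof of Theorem~\ref{theorem: hardness}}

Let $(H,t)$ be an instance of the problem from Theorem~\ref{theorem: vertex cover}. We may assume that $H$ has no isolated vertices and that $0\leq t\leq h$, where $h$ is the number of its vertices. Adding $h+1$ disjoint triangles to $H$ and $2(h+1)$ to $t$ gives an equivalent instance, for which we keep the notation $(H,t)$. It satisfies
\begin{equation}
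\label{equation: range of t}
    t<|V(H)|<2t.
\end{equation}

First, we construct a marked graph. Draw $H$ as in Theorem~\ref{theorem: drawing} and scale the drawing by the factor $30$. Each edge of $H$ becomes a union of grid segments of length $30$. If the total length of an edge is divisible by $4$, we modify one of its segments. In coordinates in which this segment joins $(0,0)$ and $(30,0)$, we replace it by the polygonal line with consecutive vertices
\[
    (0,0),\quad (12,0),\quad (15,\sqrt 7),\quad (18,0),\quad (30,0).
\]
Its four segments have lengths $12$, $4$, $4$, and $12$. After this modification, the length of every edge of $H$ is congruent to $2$ modulo $4$.

By a \textit{piece} we mean either an unmodified grid segment of the drawing or one of the four segments of a modified one. The pieces have the following properties.
\begin{enumerate}
    \item[(a)] The length of each piece is an even integer, at least $4$.
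    \item[(b)] Two pieces with a common endpoint form an angle of at least $\pi/2$.
    \item[(c)] Two pieces without a common endpoint are at distance at least $4$.
\end{enumerate}
Indeed, the three angles of the polygonal line are obtuse; for the middle one this follows from $4^2+4^2<6^2$. This gives (b), and also (c) for two pieces of the same polygonal line. Moreover, the slanted pieces lie within distance $\sqrt 7<3$ of the middle part of length $6$ of their grid segment, and this part is at distance at least $12$ from every other grid segment. This gives (c) in the remaining cases.

Divide every piece into segments of length $2$. These segments are the edges of a graph $G$, and we take their midpoints as markers. Let us check (M1)--(M3). Within one piece, a marker is at distance $1$ from the endpoints of its edge, at least $3$ from the other nodes, and at least $2$ from the other markers. By~(c), it remains to consider two pieces with a common endpoint $w$. By~(b), two points lying on these pieces at distances $p$ and $q$ from $w$ are at least $\sqrt{p^2+q^2}$ apart. For a marker this distance from $w$ is odd, and for a node other than $w$ it is even and positive. So a marker on one piece is at distance at least $\sqrt 5$ from every node of the other piece except $w$. Markers on the two pieces are at distance at least $\sqrt 2$, and this distance is less than $2$ only if both edges are incident to $w$. By~(a), an edge of $G$ is incident to at most one endpoint of its piece. Hence $G$ is a marked graph. The same argument shows that distinct nodes are at distance at least $2$.

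Each edge $e$ of $H$ has been replaced by a path with an odd number $2\ell_e+1$ of edges. Put $\ell\coloneqq\sum_e \ell_e$ and $k\coloneqq t+\ell$. By Observation~\ref{observation: subdivision}, we have $\tau(G)\leq k$ if and only if $\tau(H)\leq t$. The graph $G$ has $N=|V(H)|+2\ell$ nodes, and~\eqref{equation: range of t} yields $k+1\leq N\leq 2k-1$. Since the degrees are at most $3$, the number $E$ of its edges satisfies $0<E<3k$.

Put $M\coloneqq 3k$ and $P\coloneqq P(G,M)$. Then $n=MN+E$, and therefore
\begin{equation}
\label{equation: range of quota}
    M+3=\frac{M(k+1)}{k}<\frac{n}{k}<\frac{M(2k-1)+M}{k}=2M.
\end{equation}
In particular,~\eqref{equation: quota} holds. There are two possible cases.

\texttt{1.} We have $\tau(H)>t$. Then $\alpha(P,k)\geq 2$ by Proposition~\ref{proposition: key tool}.

\texttt{2.} We have $\tau(H)\leq t$. Let $C$ be a vertex cover of $G$ of size at most $k$. Every marker is at distance $1$ from $C$, and its neighborhood radius is $1$. Every node $v$ lies in $C$ or has a neighbor in $C$, so $\dist(v,C)\leq 2$. A ball of radius less than $2$ centered at $v$ contains only the $M$ copies of $v$ and at most three markers. Thus $r(v)\geq 2$ by~\eqref{equation: range of quota}. Hence $\alpha(P,k)\leq 1$.

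Finally, fix a small $\eta>0$ and move every point by at most $\eta$ to a point with rational coordinates. All distances and neighborhood radii change by at most $2\eta$, and all neighborhood radii were at least $1$. So the new population $P'$ satisfies
\[
    \alpha(P',k)\geq \frac{2-2\eta}{1+2\eta} \text{\ \ in the first case\quad and\quad}
    \alpha(P',k)\leq \frac{1+2\eta}{1-2\eta} \text{\ \ in the second case.}
\]
The ratio of these bounds exceeds $2-\varepsilon$ if $\eta$ is a sufficiently small constant. The construction takes polynomial time, which finishes the proof. \hfill $\square$

\subsection{Proof of Lemma~\ref{main lemma}}
\label{subsection: main lemma}

If $r_x=0$ for some $x\in Z$, then the point $z=x$ lies in every ball meeting $B(x,r_x)$, and we are done. So assume that all radii are positive. After a translation and a scaling, a smallest ball is centered at the origin $o$ and has radius~$1$.

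We say that a point $y\in Z$ is \textit{small} if $r_y\leq 3/2$. Join two small points by an edge if their balls intersect, and let $Z_0$ be the connected component of this graph containing~$o$. In a shortest path, the vertices in odd positions have pairwise disjoint balls. So a shortest path has at most $2k$ vertices, and its consecutive vertices are at distance at most $3$. Hence
\begin{equation}
\label{equation: radius of component}
    \|y\|\leq 6k \text{\quad for all $y\in Z_0$.}
\end{equation}

Put $s\coloneqq 1/(36k^2)$ and consider the function $f:Z_0\to\mathbb R$ given by
\[
    f(y)\coloneqq 2(1-s)\,r_y^2-s\|y\|^2.
\]
Let $x\in Z_0$ be a point minimizing $f$, and put $z\coloneqq (1-s)x$. By~\eqref{equation: radius of component},
\begin{equation}
\label{equation: shift}
    s\|x\|^2\leq 1 \text{\quad and\quad} \|z-x\|=s\|x\|\leq \frac16.
\end{equation}
Since $f(x)\leq f(o)=2(1-s)$ and $s\leq 1/36$, we also have
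\begin{equation}
\label{equation: radius of x}
    r_x^2\leq 1+\frac{1}{2(1-s)}\leq \frac{53}{35}<\Big(\frac54\Big)^2.
\end{equation}

Let $y\in Z$ be a point whose ball meets $B(x,r_x)$, that is, $\|x-y\|\leq r_x+r_y$. There are two possible cases.

\texttt{1.} The point $y$ is not small. By~\eqref{equation: shift}, \eqref{equation: radius of x}, and the inequality $r_y>3/2$, we get
\[
    \|z-y\|\leq \frac16+\frac54+r_y\leq \Big(2-\frac1{18}\Big)r_y\leq \lambda r_y.
\]

\texttt{2.} The point $y$ is small. Then $y\in Z_0$, and the inequality $f(x)\leq f(y)$ reads
\[
    s\big(\|y\|^2-\|x\|^2\big)\leq 2(1-s)\big(r_y^2-r_x^2\big).
\]
Also, $\|x-y\|^2\leq (r_x+r_y)^2\leq 2r_x^2+2r_y^2$. Combining these two inequalities with~\eqref{equation: shift} and $r_y\geq 1$, we obtain
\begin{align*}
    \|z-y\|^2&=(1-s)\|x-y\|^2+s\big(\|y\|^2-\|x\|^2\big)+s^2\|x\|^2\\
    &\leq 2(1-s)\big(r_x^2+r_y^2\big)+2(1-s)\big(r_y^2-r_x^2\big)+s\\
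    &=4(1-s)\,r_y^2+s\leq (4-3s)\,r_y^2.
\end{align*}
It remains to note that $\sqrt{4-3s}\leq 2-3s/4=\lambda$.

In both cases $\|z-y\|\leq\lambda r_y$, which proves Lemma~\ref{main lemma}. \hfill $\square$

\end{document}
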